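\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\DD}{\mathscr D^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}[1]{\overline{Q^+_{#1}}}
\DeclareMathOperator{\tr}{tr}

\title[Sharp Generalized Schauder Theory]{Sharp Generalized Schauder Theory for Degenerate/Singular Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which $\gamma<2$, $k$ and $\alpha$ the boundary $C_s^{k,2+\alpha}$-estimate holds for
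$$u_t=a^{i'j'}u_{i'j'}+2x_n^{\gamma/2}a^{i'n}u_{i'n}+x_n^\gamma a^{nn}u_{nn}+b^{i'}u_{i'}+x_n^{\gamma/2}b^nu_n+cu+f .$$
In dimension $n\ge2$ it holds if and only if $\gamma\ge0$ and $k+2+\alpha-\frac2{2-\gamma}$ is not a nonnegative integer. At the exceptional exponents exactly one logarithm is lost. For $\gamma<0$ exactly $\frac{|\gamma|}{2-\gamma}$ derivatives are lost, and we find the least extra regularity of the coefficients that restores them. This sharpens a theorem of Kim, Lee and Yun for degenerate equations and corrects it for singular ones. For $0<\gamma<2$ we also obtain boundary expansions of every order for viscosity solutions of the corresponding fully nonlinear equations, without convexity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the optimal boundary regularity of solutions of
\begin{equation}\label{eq:main}
u_t=Lu+f\quad\text{in }Q_1^+,\qquad u=0\quad\text{on }\{x_n=0\},
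\end{equation}
where $Q_1^+=(-1,1)^{n-1}\times(0,1)\times(-1,0]$ and
$$L=a^{i'j'}D_{i'j'}+2x_n^{\gamma/2}a^{i'n}D_{i'n}+x_n^\gamma a^{nn}D_{nn}+b^{i'}D_{i'}+x_n^{\gamma/2}b^nD_n+c .$$
Primed indices are summed from $1$ to $n-1$, and $(a^{ij})$ is uniformly elliptic. We allow every $\gamma<2$. This is the whole range in which $\{x_n=0\}$ is at finite intrinsic distance. We write
$$\sigma=\frac2{2-\gamma},\qquad y=x_n^{1/\sigma},\qquad \chi=\max\{1-\sigma,0\}.$$

Solutions of \eqref{eq:main} have no ordinary Taylor expansion at the boundary. Kim, Lee and Yun \cite{KLY} therefore measure regularity by approximation with \emph{$s$-polynomials}, which for $\gamma<1$ are polynomials in $x'$, $t$, $y$ and $x_n$. Their main theorem (we refer throughout to the arXiv version) states that coefficients and forcing term in $C_s^{k,\alpha}$ give
\begin{equation}\label{eq:KLY}
\|u\|_{C_s^{k,2+\alpha}(\cQ{1/2})}\le C\Big(\|u\|_{L^\infty(Q_1^+)}+\|f\|_{C_s^{k,\alpha}(\cQ1)}\Big)
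\end{equation}
if $\gamma\le1$ and $k+2+\alpha\notin\mathcal D=\N_0+\sigma\N_0$. We prove that \eqref{eq:KLY} holds for all such operators \emph{if and only if}
$$0\le\gamma<2\quad\text{and}\quad k+2+\alpha\notin\cE:=\begin{cases}\sigma+\N_0&(n\ge2),\\ \sigma+2\N_0&(n=1).\end{cases}$$
When $\sigma$ is irrational, the number of values of $\alpha$ excluded by $\mathcal D$ tends to infinity with $k$. The set $\cE$ excludes at most one. In every case where \eqref{eq:KLY} fails we prove the optimal substitute. For $0<\gamma<2$ we also extend the boundary expansion to fully nonlinear equations.

The closest earlier results are the following.
\begin{enumerate}
\item The operator $L$: Besides \cite{KLY}, higher regularity for $1<\gamma<2$ was studied in \cite{KLY23}, and in that range our positive linear result overlaps with theirs. Special cases with $a^{i'n}=b^n=0$ arise from Monge--Amp\`ere equations \cite{DS09,LS17} and from the extension problem \cite{CS07}. Such operators do not suffer the loss of $\chi$ derivatives found here.
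\item Divergence form: Schauder estimates of all orders for equations weighted by a power of $x_n$ were proved by Audrito, Fioravanti and Vita \cite{AFV} for the conormal problem, and by Dong and Jeon \cite{DJ} for the Dirichlet problem.
\item Isotropic degeneracy: Lee and Yun \cite{LY} proved boundary $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates for $u_t=x_n^\gamma F(D^2u,x,t)+f$ with $\gamma<1$. Jin, Tu, Xiong and Zheng \cite{JTXZ} proved second order Schauder estimates for linear equations of this type with $1<\gamma<2$. These equations scale differently from \eqref{eq:main}.
\item Nonconvex equations: In the nondegenerate case, it is known that second order regularity at the boundary needs no convexity \cite{SS14,LZ,ABV}.
\end{enumerate}

Two observations explain the result. First, the solutions of the homogeneous model equation are built from $y^\sigma$ times ordinary polynomials, so their degrees lie in $\cE$. The other degrees in $\mathcal D$ enter only through the data, and they cause no resonance. Second, for $\gamma<0$ the quantity $x_n^{\gamma/2}u_n$ is unbounded, already for $u=x_n$, and it amplifies any roughness of $b^n$. For example, let $n=1$, $\gamma=-2$ and $b=-\frac52x^{1/2}=-\frac52y^{1/4}\in C_s^{0,1/4}$. Then
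$$u=\int_0^x\exp(z^{5/2})\,dz=x+\tfrac27x^{7/2}+O(x^6)\qquad\text{solves}\qquad u_t=x^{-2}u_{xx}+x^{-1}b\,u_x .$$
Here $9/4\notin\mathcal D=\frac12\N_0$, and $s$-polynomials are ordinary polynomials. So \eqref{eq:KLY} would give a polynomial $p$ with $u-p=O(x^{9/2})$ at $t=0$, which is impossible. The step of \cite{KLY} that fails for $\gamma<0$ is the bound for the error made in freezing the coefficients, which treats the weighted derivatives of $u$ as bounded.

The $s$-polynomials and the passage from boundary to global estimates are taken from \cite{KLY}. Our proof of the boundary expansion is different. We raise its order in small steps, each consisting of an algebraic correction and a blow-up to an equation with constant coefficients. The blow-up follows Simon \cite{Sim97} and Ros-Oton and Serra \cite{RS16}, and the linearization of nonconvex equations follows Savin \cite{Sav07}. The role of indicial roots and logarithms is familiar from edge operators \cite{Maz91}.

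Section~\ref{sec:pre} contains the notation, the main results and the reduction to boundary points. Section~\ref{sec:hol} gives a H\"older estimate, and Section~\ref{sec:cc} treats equations with constant coefficients. The regularity theorems are proved in Section~\ref{sec:gst} and their optimality in Section~\ref{sec:opt}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{enumerate}
\item Coordinates: From now on points are $X=(x',y,t)$ and $D_n=\partial_y$. Put
$$Bu=u_{yy}+\frac{1-\sigma}{y}u_y,\qquad \DD u=D^2u+\frac{1-\sigma}{y}u_y\,e_n\otimes e_n,\qquad Ju=(\DD u,Du,u).$$
We have $x_n^{\gamma/2}\partial_{x_n}=\sigma^{-1}\partial_y$ and $x_n^\gamma\partial_{x_n}^2=\sigma^{-2}B$. Absorbing the constant factors into the coefficients, we write
$$Lu=\tr(a\,\DD u)+b\cdot Du+cu,\qquad \lambda I\le a\le\Lambda I,\quad |b|,|c|\le\Lambda .$$

\item Sets: The intrinsic distance $s[X,Y]$ is the parabolic maximum distance in these coordinates. We write $|X|=s[X,O]$ and $rX=(rx',ry,r^2t)$. For $Y=(z',\eta,\tau)$ let $\bar Y=(z',0,\tau)$ and
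$$Q_r^+(Y)=\{X:y>0,\ t\le\tau,\ s[X,Y]<r\},\qquad W_Y=Q^+_{\eta/4}(Y),\qquad W_Y'=Q^+_{\eta/8}(Y).$$
Also $Q_r^+=Q_r^+(O)$, $Q_\infty^+=\{y>0,\ t\le0\}$, $\|v\|_r=\|v\|_{L^\infty(Q_r^+)}$ and $\ell(r)=1+|\log r|$.

\item $s$-polynomials: We call $\sigma$ \emph{resonant} if $\sigma\in\{2,3,\dots\}$. The algebra of $s$-polynomials is
$$\cP=\R[x',t,y,\omega],\qquad \omega=\begin{cases}y^{\sigma-1}\log y&(\sigma\text{ resonant}),\\ y^\sigma&(\text{otherwise}).\end{cases}$$
For $\gamma\le1$ this is the class of \cite{KLY}. For noninteger $\sigma>1$ we also allow the choice $\omega=y^{\sigma-1}=x_n^{\gamma/2}$. The linear results hold for both choices.

The monomial $x'^\beta t^ly^\mu(\log y)^j$ has degree $|\beta|+2l+\mu$. The monomials of $\cP$ of degree less than $\nu$ span $\cP_\nu$, and $\langle p\rangle$ is the sum of the absolute values of the coefficients of $p$. A real number is \emph{admissible} unless it is a positive integer and $\sigma$ is resonant.

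\item H\"older norms: For $\nu>0$, $C_s^\nu(\cQ R)$ is the space of continuous functions with finite norm
$$\|u\|_{C_s^\nu(\cQ R)}=\sup_{Y\in\cQ R}\ \sup_{r>0}\ \inf_{p\in\cP_\nu}\Big\{r^{-\nu}\|u-p\|_{L^\infty(Q_r^+(Y)\cap Q_R^+)}+\langle p\rangle\Big\}.$$
Replacing $r^\nu$ by $r^\nu\ell(r)$ defines $C_s^{\nu,\log}$. The $C_s^{k+\alpha}$ norm is equivalent to the $C_s^{k,\alpha}$ norm of \cite{KLY}, and the left side of \eqref{eq:KLY} is $\|u\|_{C_s^{k+2+\alpha}}+\|f\|_{C_s^{k+\alpha}}$. The spaces in \cite{KLY} are the closures of the functions of finite norm that are smooth in the interior. All our counterexamples are smooth in the interior.

We say that $g$ has an \emph{expansion of order $\nu$} at $\bar Y$ if some $P\in\cP_\nu$ satisfies $|g-P|\le Cs[X,\bar Y]^\nu$ in $Q_1^+\cap\{t\le\tau\}$ and $\langle P\rangle\le C$.

For $W=W_Y$ or $W_Y'$ and noninteger $\nu$, we denote by $|g|^*_{\nu;W}$ the classical parabolic H\"older norm of order $\nu$ of $g(\bar Y+\eta X)$ on the rescaled cube.

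\item Orders: We write $g=\cO(\mu)$ if $|g|\le Cr^\mu(r/y)^\chi$ in $Q_r^+$ for every $0<r\le1$.

\item Viscosity solutions are understood as in \cite{CIL92,Wan92}, and $\cM^\pm$ are the Pucci operators with constants $\lambda,\Lambda$.
\end{enumerate}

\subsection{Main Results}
Throughout, $\gamma<2$, $k\in\N_0$, $0<\alpha<1$ and $\kappa=k+2+\alpha$.

\begin{theorem}\label{thm:main}
Let $a^{ij},b^i,c,f\in C_s^{k+\alpha}(\cQ1)$, and let $u\in C(\cQ1)$ be a classical solution of \eqref{eq:main}. Put $N=\|u\|_{L^\infty(Q_1^+)}+\|f\|_{C_s^{k+\alpha}(\cQ1)}$.
\begin{enumerate}
\item[(i)] Suppose that $\gamma\ge0$, or that $\gamma<0$ and
\begin{equation}\label{eq:extra}
a^{in}/a^{nn}\ \ (i<n),\quad b^n/a^{nn}\ \in\ C_s^{k+\alpha+\chi}(\cQ1).
\end{equation}
Then
$$\|u\|_{C_s^\kappa(\cQ{1/2})}\le CN\quad\text{if }\kappa\notin\cE,\qquad\quad \|u\|_{C_s^{\kappa,\log}(\cQ{1/2})}\le CN\quad\text{if }\kappa\in\cE.$$
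\item[(ii)] Suppose that $\gamma<0$. Then, without \eqref{eq:extra} and for all $k$ and $\alpha$,
$$\|u\|_{C_s^{\kappa-\chi}(\cQ{1/2})}\le CN .$$
\end{enumerate}
The constant $C$ depends only on $n,\lambda,\Lambda,\gamma,k,\alpha$ and the norms of the coefficients in the hypotheses.
\end{theorem}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $\gamma<0$ and $\mu\ge k+\alpha$. There are an operator with $a^{nn}=1$ and coefficients in $C_s^{k+\alpha}\cap C_s^\mu(\cQ1)$, and a solution of \eqref{eq:main} with $f=0$, such that $u\notin C_s^\nu(\cQ{1/2})$ for every $\nu>\mu+2-\chi$. If $n\ge2$, one can take $b=0$ and $c=0$.
\item[(ii)] Let $\kappa\in\cE$ and $L=\tr\DD$. There is a solution of \eqref{eq:main} with $f\in C_s^{k+\alpha}(\cQ1)$ such that no $p\in\cP$ satisfies $u-p=o(|X|^\kappa\ell(|X|))$ at $O$.
\end{enumerate}
\end{theorem}

Part (i) with $\mu=k+\alpha$ shows that the exponent $\kappa-\chi$ is optimal. With $\mu<k+\alpha+\chi$ it shows that the exponent in \eqref{eq:extra} is optimal. Part (ii) shows that the logarithm is optimal.

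\begin{corollary}
The estimate \eqref{eq:KLY} holds for all operators with coefficients in $C_s^{k+\alpha}(\cQ1)$ if and only if $\gamma\ge0$ and $\kappa\notin\cE$.
\end{corollary}

The last result concerns the problem
\begin{equation}\label{eq:nl}
\cG[u]:=u_t-F(Ju,X)=0\quad\text{in }Q_1^+,\qquad u=0\quad\text{on }\{y=0\}.
\end{equation}
We always assume that $F$ is continuous, that $|F(0,X)|\le\Lambda$, and that
\begin{equation}\label{eq:F1}
\cM^-(M)-\Lambda(|\xi|+|z|)\le F(J+(M,\xi,z),X)-F(J,X)\le\cM^+(M)+\Lambda(|\xi|+|z|)
\end{equation}
for all $J$, $(M,\xi,z)$ and $X\in\cQ1$.

\begin{theorem}\label{thm:nl}
Let $0<\gamma<2$, and take $\omega=y^{\sigma-1}$ if $\sigma\notin\N$. Let $F(J,X)=\Phi(J,\mathbf a(X))$, where $\Phi$ is smooth and $\mathbf a\in C(\cQ1;\R^m)$ has an expansion of order $k+\alpha$ at $O$. Assume \eqref{eq:F1} and, for some $\eps_0>0$,
\begin{equation}\label{eq:F2}
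|F((M,0,0),X)-F((M,0,0),O)|\le\Lambda(1+|M|)|X|^{\eps_0}.
\end{equation}
If $u\in C(\cQ1)$ is a viscosity solution of \eqref{eq:nl}, there is $p\in\cP_\kappa$ with $\langle p\rangle\le C$ such that in $Q_1^+$
$$|u-p|\le C|X|^\kappa\quad\text{if }\kappa\notin\cE,\qquad\quad |u-p|\le C|X|^\kappa\ell(|X|)\quad\text{if }\kappa\in\cE.$$
The constant $C$ depends only on $n$, $\Phi$, the constants in the hypotheses and a bound for $\|u\|_{L^\infty}$.
\end{theorem}

Theorem~\ref{thm:nl} is a statement at boundary points only, as is natural without convexity. We do not treat nonlinear equations with $\gamma<0$, where $\DD u$ is in general unbounded.

\subsection{Calculus of $s$-Polynomials}
Right-hand sides and solutions will be expanded, respectively, in
$$\cR=\cP+y^{\sigma-1}\cP\qquad\text{and}\qquad \cU=y^2\cR+y^\sigma\R[x',t]+(y^\sigma\log y)\,\R[x',t],$$
where the last summand is present only for resonant $\sigma$. Both spaces are spanned by monomials, and are invariant under dilations and under translations in $(x',t)$. We have $\cU\subset\cP\subset\cR$ and $\cP\cdot\cR\subset\cR$. Moreover,
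\begin{equation}\label{eq:B}
B(y^m\log^jy)=y^{m-2}\big(m(m-\sigma)\log^jy+j(2m-\sigma)\log^{j-1}y+j(j-1)\log^{j-2}y\big).
\end{equation}
Every $p\in\cU$ vanishes on $\{y=0\}$, and $p_t$ and all entries of $Jp$ belong to $\cR$. In the next lemma the constants depend on a bound for the degrees.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item[(a)] For each $\nu>0$ there is $\nu'<\nu$ such that $\|p\|_{Rr}\le CR^{\nu'}\|p\|_r$ for $p\in\cP_\nu$, $r>0$ and $R\ge1$. If $p\in\cP$ has no logarithms, its coefficients of degree $d$ are bounded by $Cr^{-d}\|p\|_r$.
\item[(b)] If $p\in\cU$, then $|p_t|+|\DD p|+r^{-1}|Dp|+r^{-2}|p|\le Cr^{-2}(r/y)^\chi\|p\|_r$ in $Q_r^+$.
\item[(c)] If $q\in\cR$ and $q=\cO(\mu)$, then $q$ has no monomial of degree less than $\mu$. If $\mu$ is admissible, the monomials of degree at least $\mu$ in $\cR$ are $\cO(\mu)$, and those in $\cP$ are $O(|X|^\mu)$.
\item[(d)] If $\nu>0$ is admissible, a smooth function of finitely many functions with expansions of order $\nu$ at $O$ has an expansion of order $\nu$ at $O$.
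\end{enumerate}
\end{lemma}

\begin{proof}
On the span of the monomials of degree $d$, dilation by $R$ acts as $R^d$ times a matrix which is polynomial in $\log R$. Also, every monomial of $\cR$ is $O(y^{-\chi})$ in $Q_1^+$. These facts and the equivalence of norms in finite dimensions give (a) and (b) for $r=1$, and then for all $r$ by dilation. They also give the second statement of (c). For the first, fix $X$ and note that $q(rX)=\sum_dr^d\pi_d(\log r)$ with polynomials $\pi_d$. This is $O(r^\mu)$ only if $\pi_d=0$ for $d<\mu$.

In (d), the inner functions satisfy $|g-g(O)|\le C|X|^\eps$ for some $\eps>0$. Expand the outer function at $g(O)$ to an order larger than $\nu/\eps$, replace $g$ by its $s$-polynomial, and discard the monomials of degree at least $\nu$ by (c).
\end{proof}

\subsection{Global Regularity}
We use three classical interior facts, on a cube $Q$ and the cube $Q'$ with the same center and half the size \cite{Lie96,Wan92}.
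\begin{itemize}
\item Krylov--Safonov: if $v$ satisfies the two Pucci inequalities with bounded drift and with right-hand side bounded by $K$, then $\|v\|_{C^{\alpha_0}(Q')}\le C(\|v\|_{L^\infty(Q)}+K)$ for some $\alpha_0>0$.
\item Schauder: a solution of a uniformly parabolic linear equation with $C^{k+\alpha}$ coefficients and right-hand side $g$ satisfies $\|v\|_{C^{k+2+\alpha}(Q')}\le C(\|v\|_{L^\infty(Q)}+\|g\|_{C^{k+\alpha}(Q)})$.
\item Campanato: if $|g|\le K$, and $g$ is within $K\rho^{k+\alpha}$ of a polynomial of parabolic degree at most $k$ on every backward cube of small size $\rho$ centered in $Q$, then $\|g\|_{C^{k+\alpha}(Q)}\le CK$.
\end{itemize}

\begin{lemma}\label{lem:local}
Let $\nu\ge k+\alpha$ and $\|g\|_{C_s^\nu(\cQ1)}\le1$. For each $Y=(z',\eta,\tau)\in\cQ{1/2}$, the function $g$ has an expansion $P$ of order $\nu$ at $\bar Y$, and $|g-P|^*_{k+\alpha;W_Y}\le C\eta^\nu$ if $\eta>0$. The constants do not depend on $g$ or $Y$.
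\end{lemma}

\begin{proof}
Let $P^j$ nearly attain the infimum in the norm for the center $\bar Y$ and the radius $2^{-j}$. By Lemma~\ref{lem:calc}(a), for $j\ge i\ge1$ we have $|P^j-P^{j+1}|\le C2^{(j-i)\nu'-j\nu}$ in $Q^+_{2^{-i}}(\bar Y)$. Hence $P^j$ converges to an expansion $P$ of order $\nu$.

Now let $Z\in W_Y$ and $\rho\le\eta/4$. Every $q\in\cP_\nu$ satisfies
\begin{equation}\label{eq:bern}
|D^\beta\partial_t^lq|\le C\rho^{-|\beta|-2l}\|q\|_{L^\infty(Q_\rho^+(Z))}\quad\text{in }Q_\rho^+(Z).
\end{equation}
Indeed, we may dilate so that $\eta=1$. As a function of $y$, $q$ solves a fixed Euler equation, whose order $m$ we may take as large as we wish. So $|\partial_y^mq|\le C\sum_{i<m}|\partial_y^iq|$ for $\frac12\le y\le\frac32$. The interpolation inequality on an interval of length $2\rho$ then bounds the $y$-derivatives, and Markov's inequality bounds the others.

Let $P_j$ nearly attain the infimum for the center $Z$ and the radius $\rho_j=2^{-j}\eta/4$. Put $q_0=P_0-P$, $q_j=P_j-P_{j-1}$ and $\Theta=\eta^{\nu-k-\alpha}$. Then $|q_j|\le C\rho_j^\nu\le C\Theta\rho_j^{k+\alpha}$ in $Q^+_{\rho_j}(Z)$. Let $T_j$ be the Taylor polynomial of $q_j$ at $Z$ of parabolic degree $k$. By \eqref{eq:bern}, in $Q^+_{\rho_i}(Z)$,
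$$\Big|g-P-\sum_{j\le i}T_j\Big|\le|g-P_i|+\sum_{j\le i}|q_j-T_j|\le C\Theta\rho_i^{k+\alpha}+C\Theta\sum_{j\le i}\rho_j^{\alpha-1}\rho_i^{k+1}\le C\Theta\rho_i^{k+\alpha}.$$
Campanato's criterion, applied after rescaling, finishes the proof.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $0<\nu\le\nu_1\notin\N$ and $R\le1$. Suppose that for each $Y=(z',\eta,\tau)\in\cQ R$ there is $p\in\cP_\nu$ with $\langle p\rangle\le1$ such that
$$|u-p|\le s[X,\bar Y]^\nu\ \text{ in }Q_R^+\cap\{t\le\tau\},\qquad |u-p|^*_{\nu_1;W_Y'}\le\eta^\nu\ \text{ if }\eta>0 .$$
Then $\|u\|_{C_s^\nu(\cQ R)}\le C$. If $r^\nu$ is replaced by $r^\nu\ell(r)$ in both hypotheses, the conclusion holds in $C_s^{\nu,\log}$.
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Let $T$ consist of the terms of parabolic degree less than $\nu$ in the Taylor polynomial of $u-p$ at $Y$. Its coefficients of degree $d$ are at most $C\eta^{\nu-d}$, so $\langle p+T\rangle\le C$. Write $s=s[X,Y]$. If $s<\eta/8$, Taylor's theorem gives $|u-p-T|\le C\eta^\nu(s/\eta)^\nu$. Otherwise $s[X,\bar Y]\le9s$, and $|u-p|+|T|\le Cs^\nu$. In the logarithmic case use $\ell(\eta)\le\ell(s)$ in the first region, and $\eta^{\nu-d}\ell(\eta)\le Cs^{\nu-d}\ell(s)$ in the second.
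\end{proof}

\section{$C_s^{\alpha}$-Regularity}\label{sec:hol}

Fix $\theta\in(0,\min\{\sigma,2\})$, with $\theta>1$ if $\sigma>1$. Let $S(K)$ be the class of $v\in C(\cQ1)$ that vanish on $\{y=0\}$ and satisfy in $Q_1^+$, in the viscosity sense,
$$v_t-\cM^+(\DD v)-\Lambda|Dv|\le Ky^{-\chi},\qquad v_t-\cM^-(\DD v)+\Lambda|Dv|\ge-Ky^{-\chi}.$$

\begin{lemma}\label{lem:holder}
There are $\alpha_0\in(0,1)$ and $C$, depending only on $n,\lambda,\Lambda,\sigma,\theta$, with the following property. If $v\in S(K)$ and $\|v\|_1+K\le1$, then
$$|v|\le Cy^\theta\ \text{ in }Q_{3/4}^+,\qquad |v(X)-v(Y)|\le Cs[X,Y]^{\alpha_0}\ \text{ for }X,Y\in\cQ{1/2}.$$
\end{lemma}

\begin{proof}
Let $(z',0,\tau)\in\cQ{3/4}$ and $\delta=\min\{\frac12,\frac{\lambda(\sigma-\theta)}{2\Lambda}\}$. On the cylinder $\{|x'-z'|<\frac14,\ 0<y<\delta,\ \tau-\frac1{16}<t\le\tau\}$ consider
$$\psi=C_0y^\theta+16\big(|x'-z'|^2+\tau-t\big).$$
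By \eqref{eq:B}, and since $\theta-2\le-\chi$, for large $C_0$ we have
$$\psi_t-\cM^+(\DD\psi)-\Lambda|D\psi|\ge C_0\theta y^{\theta-2}\big(\lambda(\sigma-\theta)-\Lambda y\big)-C>y^{-\chi}.$$
If also $C_0\delta^\theta\ge1$, then $\pm v\le\psi$ on the parabolic boundary, and hence in the cylinder. Taking $(x',t)=(z',\tau)$ gives the first estimate.

After rescaling $W_Y$ to unit size, the inequalities are uniformly parabolic with bounded drift, and their right-hand side is at most $C\eta^{2-\chi}\le C\eta^\theta$. By Krylov--Safonov, $|v(X)-v(Y)|\le C\eta^\theta(s[X,Y]/\eta)^{\alpha_0}$ in $W_Y'$, and we may take $\alpha_0\le\theta$. If $X\notin W_Y'$ is not later than $Y$, both points have height at most $9s[X,Y]$, and the first estimate applies.
\end{proof}

\section{Equations with constant coefficients}\label{sec:cc}

For a constant matrix $\lambda I\le A\le\Lambda I$, put $H_A=\partial_t-\tr(A\DD)$.

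\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(a)] If all monomials of $q\in\cR$ have degree $d$, there is $p\in\cU$, with all monomials of degree $d+2$, such that $H_Ap=q$ and $\langle p\rangle\le C\langle q\rangle$.
\item[(b)] For each $\beta\in\N_0^{n-1}$ and $l\in\N_0$ there is $h^A_{\beta l}\in y^\sigma\R[x',y,t]\subset\cU$ with $H_Ah^A_{\beta l}=0$. It is homogeneous of degree $\sigma+|\beta|+2l$, depends continuously on $A$, and equals $x'^\beta t^ly^\sigma$ plus terms of lower degree in $(x',t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define a right inverse $B^{-1}:\cR\to\cU$. Consider a monomial of $\cR$ with the factor $y^\mu\log^jy$, and note that $\mu+2>0$. If $\mu+2\ne\sigma$, then \eqref{eq:B} is an invertible triangular system, which gives a preimage in $y^2\cR$. If $\mu=\sigma-2$, the monomial can contain neither $\omega$ nor the factor $y^{\sigma-1}$. Then $j=0$ and $\mu\in\N_0$, so $\sigma$ is resonant, and we use $B(y^\sigma\log y)=\sigma y^{\sigma-2}$.

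Write $H_A=-A^{nn}(B-G)$, where $G=(\partial_t-A^{i'j'}D_{i'j'}-2A^{i'n}D_{i'n})/A^{nn}$. The operator $G$ maps $\cU$ to $\cR$ and lowers the degree in $(x',t)$. So for $p_0\in\cU$ the sum $p=\sum_{i\ge0}(B^{-1}G)^ip_0$ is finite, and $H_Ap=-A^{nn}Bp_0$. Take $p_0=-B^{-1}q/A^{nn}$ for (a), and $p_0=x'^\beta t^ly^\sigma$ for (b).
\end{proof}

The degrees of the functions $h^A_{\beta l}$ form exactly the set $\cE$. Let $\cK^A_\nu$ be the span of those of degree \emph{at most} $\nu$. For $Z=(z',0,\tau)$ with $\tau\le0$, write $\Delta_Zv=v(\cdot+Z)-v$.

\begin{lemma}\label{lem:liou}
Let $v\in C(\cQ\infty)$ be a viscosity solution of $H_Av=0$ in $Q_\infty^+$ that vanishes on $\{y=0\}$. If $\|v\|_R\le CR^\nu\ell(R)$ for $R\ge1$, then $v\in\cK_\nu^A$.
\end{lemma}

\begin{proof}
The function $v$ is smooth for $y>0$, and $\Delta_Zv$ solves the same problem. By Lemma~\ref{lem:holder} and scaling, $\|\Delta_Zv\|_R\le C_ZR^{-\alpha_0}\|v\|_{4R}$ for large $R$. Iterating, we find that all differences of order $m>\nu/\alpha_0$ vanish. Thus $v=\sum v_{\beta l}(y)x'^\beta t^l$ is a polynomial in $(x',t)$, and its coefficients tend to $0$ as $y\to0$.

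The coefficients of highest degree in $(x',t)$ solve $Bv_{\beta l}=0$, so they are multiples of $y^\sigma$. Subtracting the corresponding multiples of $h^A_{\beta l}$ lowers the degree in $(x',t)$. By induction, $v$ is a finite combination of the $h^A_{\beta l}$. Lemma~\ref{lem:calc}(a), with $r\to\infty$, excludes degrees above $\nu$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:nl}.

\begin{lemma}\label{lem:liou2}
Let $\sigma>1$ and $\nu<1+\theta$. Suppose that $F_0(0)=0$ and $\cM^-(M)\le F_0(M'+M)-F_0(M')\le\cM^+(M)$ for all $M,M'$. Let $v\in C(\cQ\infty)$ be a viscosity solution of $v_t=F_0(\DD v)$ in $Q_\infty^+$ that vanishes on $\{y=0\}$. If $\|v\|_R\le CR^\nu\ell(R)$ for $R\ge1$, then $v$ is a multiple of $y^\sigma$.
\end{lemma}

\begin{proof}
The difference $w=\Delta_Zv$ satisfies $\cM^-(\DD w)\le w_t\le\cM^+(\DD w)$. This follows by the usual doubling of variables \cite[Theorem 8.3]{CIL92}. Indeed, the equation depends on $X$ only through the term $(1-\sigma)y^{-1}v_y$, whose coefficient is locally Lipschitz. So the penalization $|x-\tilde x|^2/\delta$ produces an error $O(|x-\tilde x|^2/\delta+|x-\tilde x|)$, which tends to zero.

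Hence Lemma~\ref{lem:holder} applies to the difference quotients of $v$ along the $x'$- and $t$-axes. Recall \cite[Lemma 5.6]{CC95}: if a bounded function of one variable has difference quotients of order $\alpha_1$ bounded in $C^{\alpha_2}$, then it is $C^{\alpha_1+\alpha_2}$ when $\alpha_1+\alpha_2<1$, and Lipschitz when $\alpha_1+\alpha_2>1$, with estimates. Finitely many applications to $v(RX)$ show that this function is Lipschitz in $(x',t)$ on a fixed cube around $O$, with constant $C\|v\|_R$. Therefore $\|\Delta_Zv\|_R\le C_ZR^{\nu-1}\ell(R)$ for large $R$. The first estimate of Lemma~\ref{lem:holder} now gives
$$|\Delta_Zv|\le C_ZR^{\nu-1-\theta}\ell(R)\,y^\theta\quad\text{in }Q^+_{R/2}.$$
Letting $R\to\infty$, we see that $v=v(y)$. Since $F_0(z\,e_n\otimes e_n)$ has the sign of $z$, the equation reduces to $Bv=0$.
\end{proof}

\section{Generalized Schauder Theory}\label{sec:gst}

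\subsection{A blow-up criterion}
Let $\nu>0$. Let $\mathfrak F$ be a family of pairs $(v,A)$, where the functions $v\in C(\cQ1)$ are uniformly bounded and $\lambda I\le A\le\Lambda I$. A \emph{blow-up sequence of order $\nu$} is a sequence
$$w_j(X)=E_j^{-1}(v_j-h_j)(r_jX),\qquad (v_j,A_j)\in\mathfrak F,\quad h_j\in\cK_\nu^{A_j},$$
such that $r_j\to0$, $A_j\to A_\infty$, and
\begin{equation}\label{eq:blow}
r_j^{-\nu}E_j\to\infty,\qquad E_j+\|h_j\|_{r_j}\le3\|v_j\|_{r_j},\qquad \|w_j\|_R\le CR^\nu\ell(R)\quad(1\le R\le1/r_j).
\end{equation}

\begin{lemma}\label{lem:blow}
Suppose that every blow-up sequence of order $\nu$ has a subsequence converging uniformly in $Q_1^+$ to an element of $\cK_\nu^{A_\infty}$. Then there is $C$ such that each $(v,A)\in\mathfrak F$ admits $h\in\cK_\nu^A\cap\cP_\nu$ with $\langle h\rangle\le C$ and
$$|v-h|\le C|X|^\nu\quad\text{if }\nu\notin\cE,\qquad\quad|v-h|\le C|X|^\nu\ell(|X|)\quad\text{if }\nu\in\cE.$$
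\end{lemma}

\begin{proof}
Let $E(r)=\min\{\|v-h\|_r:h\in\cK_\nu^A\}$, and let $h^r$ attain the minimum. Then
\begin{equation}\label{eq:tele}
\|h^r-h^\rho\|_\rho\le2E(r)\quad(\rho\le r\le1).
\end{equation}
We claim that $E(r)\le Cr^\nu$ uniformly on $\mathfrak F$. If not, there are $(v_j,A_j)$ and $\rho_j$ with $\rho_j^{-\nu}E_j(\rho_j)\to\infty$, and we may assume that $A_j$ converges. Choose $r_j\in[\rho_j,1]$ at which $r^{-\nu}E_j(r)$ is at least half its supremum over $[\rho_j,1]$. Then $r_j\to0$, and $E_j(Rr_j)\le2R^\nu E_j(r_j)$ for $1\le R\le1/r_j$.

Take $E_j=E_j(r_j)$ and $h_j=h_j^{r_j}$. The first two conditions in \eqref{eq:blow} are clear. By Lemma~\ref{lem:calc}(a), $\|h\|_{R\rho}\le CR^\nu\|h\|_\rho$ for $h\in\cK^{A_j}_\nu$ and $R\ge1$. So, by \eqref{eq:tele}, each dyadic scale between $r_j$ and $Rr_j$ contributes at most $CR^\nu$ to $\|w_j\|_R$. This gives the third condition. Now $w_j$ has distance $1$ from $\cK_\nu^{A_j}$ in $L^\infty(Q_1^+)$, while every element of $\cK_\nu^{A_\infty}$ is a limit of elements of $\cK_\nu^{A_j}$. This contradicts the hypothesis and proves the claim.

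By \eqref{eq:tele}, the coefficients of degree $d$ of $h^r-h^{r/2}$ are at most $Cr^{\nu-d}$. Let $r\to0$ through dyadic values. The coefficients with $d<\nu$ converge at the rate $r^{\nu-d}$, and their limits define $h$. Those with $d=\nu$ occur only if $\nu\in\cE$, and they are at most $C\ell(r)$.
\end{proof}

\subsection{Raising the order of the expansion}
The next lemma serves both linear equations ($\iota=0$) and nonlinear ones ($\iota=1$).

\begin{lemma}\label{lem:raise}
Let $u\in C(\cQ1)$ be a viscosity solution of \eqref{eq:nl}. Let $0\le\mu_0<\nu$ be admissible, $0<\eps<1$ and $\iota\in\{0,1\}$. Assume the following for some $p_0\in\cU\cap\cP_\nu$, some $J_0$ and some $\lambda I\le A\le\Lambda I$.
\begin{enumerate}
\item[(H1)] $|u-p_0|\le C|X|^{\mu_0}$, $\cG[p_0]=\cO(\mu_0-2)$ and $\langle p_0\rangle\le C$. If $\iota=1$, then also $\chi=0$, $\mu_0=2+\eps$ and $|Jp_0-J_0|\le C|X|^\eps$.
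\item[(H2)] For all $J$ and $J'=(M,\xi,z)$,
$$|F(J+J',X)-F(J,X)-\tr(AM)|\le C\big(|X|^\eps+\iota|J-J_0|+\iota|J'|\big)|M|+C(|\xi|+|z|).$$
\item[(H3)] There is a function $\zeta\ge1/C$ with $|\zeta-1|\le C|X|^\eps$ such that, for each $p\in\cU\cap\cP_\nu$, we have $\cG[p]=\zeta q+\cO(\nu-2)$ with some $q\in\cR$. The degree of $q$, $\langle q\rangle$ and the implied constant are bounded in terms of $\langle p\rangle$.
\end{enumerate}
Then there is $p\in\cU\cap\cP_\nu$ with $\langle p\rangle\le C$, $\cG[p]=\cO(\nu-2)$ and $|u-p|\le C|X|^\nu$, with an extra factor $\ell(|X|)$ in the last bound if $\nu\in\cE$. The constants depend only on those in the hypotheses.
\end{lemma}

\begin{proof}
Divide $[\mu_0,\nu]$ into finitely many intervals of length at most $\eps$, with interior division points outside $\cE\cup\N$. Let $[\mu,\mu']$ be one of them. Suppose that $p\in\cU\cap\cP_\nu$ satisfies
\begin{equation}\label{eq:ind}
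\langle p\rangle\le C,\qquad|u-p|\le C|X|^\mu,\qquad\cG[p]=\cO(\mu-2).
\end{equation}
By (H1), it suffices to deduce the same statement for $\mu'$, with the logarithm if $\mu'\in\cE$.

If $\iota=1$, then $|p-p_0|\le C|X|^{2+\eps}$, so $|Jp-J_0|\le C|X|^\eps$ by Lemma~\ref{lem:calc}(b). Let $r\le1$, and let $h\in\cU$ have degree at most $\nu$ and satisfy $\|h\|_r\le Kr^\mu$. By the same lemma, in $Q_r^+$ we have
$$|\DD h|\le CKr^{\mu-2}(r/y)^\chi,\qquad |Dh|+|h|\le CKr^{\mu-1}(r/y)^\chi,\qquad \iota|Jh|\le CKr^\eps .$$
Since $\mu'\le\mu+\eps$, (H2) gives
\begin{equation}\label{eq:lin}
|\cG[p+h]-\cG[p]-H_Ah|\le C_K\,r^{\mu'-2}(r/y)^\chi\quad\text{in }Q_r^+ .
\end{equation}
This holds for every $p$ satisfying \eqref{eq:ind}.

\emph{Step 1: improving the equation.} Take $q$ from (H3). Then $q=\cO(\mu-2)$, and so $(\zeta-1)q=\cO(\mu'-2)$. By Lemma~\ref{lem:calc}(c), $\cG[p]=q'+\cO(\mu'-2)$, where $q'$ is the part of $q$ with degrees in $[\mu-2,\mu'-2)$. Lemma~\ref{lem:alg}(a) gives $p'\in\cU$ with degrees in $[\mu,\mu')$ and $H_Ap'=-q'$. We have $|p'|\le C|X|^\mu$. By \eqref{eq:lin}, $\tilde p=p+p'$ satisfies \eqref{eq:ind} and
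$$\cG[\tilde p]=\cO(\mu'-2).$$

\emph{Step 2: improving the approximation.} Let $\mathfrak F$ be the family of all pairs $(u-\tilde p,A)$ that arise in this way with the given constants. Let $w_j$ be a blow-up sequence of order $\mu'$. We omit the index $j$ from $F$, $\cG$ and $J_0$. Put $P_j=\tilde p_j+h_j$ and $\delta_j=E_j/r_j^2$. Then $w_j$ is a viscosity solution of
\begin{equation}\label{eq:resc}
\partial_tw_j=F_j(Jw_j,X)-\delta_j^{-1}\cG[P_j](r_jX),
\end{equation}
where, with $JP_j$ evaluated at $r_jX$,
$$F_j((M,\xi,z),X)=\delta_j^{-1}\Big(F\big(JP_j+\delta_j(M,r_j\xi,r_j^2z),r_jX\big)-F(JP_j,r_jX)\Big).$$
Fix $R\ge1$. By \eqref{eq:blow}, $E_j+\|h_j\|_{Rr_j}\le C_Rr_j^\mu$. Since $H_{A_j}h_j=0$, Step 1 and \eqref{eq:lin} give
$$\delta_j^{-1}|\cG[P_j](r_jX)|\le C_R\,r_j^{\mu'}E_j^{-1}y^{-\chi}=o(1)\,y^{-\chi}\quad\text{in }Q_R^+ .$$
By \eqref{eq:F1}, $w_j(RX)$ belongs to $S(C_R)$ for large $j$. Lemma~\ref{lem:holder} therefore gives a subsequence that converges locally uniformly in $\cQ\infty$ to a function $w$.

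If $\iota=1$, then $\delta_j+|JP_j-J_0|\le C_Rr_j^\eps$. So, for both values of $\iota$, (H2) shows that $F_j\to\tr(A_\infty M)$ locally uniformly. By the stability of viscosity solutions, $H_{A_\infty}w=0$. By Lemma~\ref{lem:liou}, $w\in\cK_{\mu'}^{A_\infty}$.

Lemma~\ref{lem:blow} now provides $h\in\cK^A_{\mu'}\cap\cP_{\mu'}$ with $\langle h\rangle\le C$ such that $u-\tilde p-h$ has the required decay. In particular $|h|\le C|X|^\mu$. Then \eqref{eq:lin} gives $\cG[\tilde p+h]=\cO(\mu'-2)$.
\end{proof}

\subsection{Linear equations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity we may assume that $N\le1$ and $|f|\le\Lambda$. Let $\nu=\kappa$ in case (i) and $\nu=\kappa-\chi$ in case (ii). Then $\nu$ is admissible. In case (ii) we have $\nu-\sigma=k+1+\alpha$, so $\nu\notin\cE$. Put $\cG[p]=p_t-Lp-f$ and write
\begin{equation}\label{eq:div}
\frac{\cG[p]}{a^{nn}}=-Bp+\sum_Tm_T\,Tp+\sum_Sm_S\,Sp-m_0,\qquad m_0=\frac f{a^{nn}} .
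\end{equation}
Here $T$ runs over $\partial_t,D_{ij},D_i,1$ and $S$ runs over $D_{in},D_n$, with $i,j<n$. For $p\in\cU$, the functions $Tp$ are bounded and $|Sp|\le Cy^{-\chi}$. Fix $Y=(z',\eta,\tau)\in\cQ{1/2}$ and abbreviate $|\cdot|^*=|\cdot|^*_{k+\alpha;W_Y}$. If $\eta=0$, the statements about $W_Y$ are to be omitted.

\emph{Step 1: the coefficients.} By equivalence of norms, $|q|^*\le C\|q\|_{L^\infty(W_Y)}$ for $q\in\cR$ of bounded degree. For such $q$ and any $g$, it follows that
\begin{equation}\label{eq:norm}
|g|^*\le C\big(\|g\|_{L^\infty(W_Y)}+|g-q|^*\big).
\end{equation}
We claim that each coefficient $m$ in \eqref{eq:div} has an expansion $P_m$ of order $\mu$ at $\bar Y$, with
\begin{equation}\label{eq:coef}
|m-P_m|^*\le C\eta^\mu,\qquad\text{where }\ \mu=\begin{cases}k+\alpha\ge\nu-2&(m=m_T\text{ or }m_0),\\ \nu-2+\chi&(m=m_S).\end{cases}
\end{equation}
For $m_S$ in case (i) with $\gamma<0$, this follows from \eqref{eq:extra} and Lemma~\ref{lem:local}. In all other cases $\mu=k+\alpha$ and $m=g/a^{nn}$ with $g\in C_s^{k+\alpha}$. Lemma~\ref{lem:local} gives expansions $P_g$ and $P^{nn}$ of $g$ and $a^{nn}$, and Lemma~\ref{lem:calc}(d) gives $P_m$. Applying \eqref{eq:norm} with $q=P_g-P^{nn}P_m$, we get $|g-a^{nn}P_m|^*\le C\eta^{k+\alpha}$. Lemma~\ref{lem:local} also bounds $|a^{ij}|^*$, $|b^i|^*$ and $|c|^*$, and hence $|1/a^{nn}|^*$. This proves \eqref{eq:coef}.

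\emph{Step 2: the boundary point.} We apply Lemma~\ref{lem:raise} in $Q^+_{1/2}(\bar Y)$, translated and dilated to $Q_1^+$, with
$$\iota=0,\qquad\mu_0=0,\qquad p_0=0,\qquad A=a(\bar Y),\qquad\zeta=a^{nn}/A^{nn}.$$
Take $\eps$ smaller than $\alpha$ and than every positive degree in $\cP$. Then $|a-A|\le Cs[X,\bar Y]^\eps$, so (H1) and (H2) hold. Replacing each $m$ by $P_m$ in \eqref{eq:div} yields an element $q\in\cR$. By Step 1, the error in $Q_r^+(\bar Y)$ is at most $Cr^{\nu-2}+Cr^{\nu-2+\chi}y^{-\chi}$. This is (H3).

We obtain $p\in\cU\cap\cP_\nu$ with $\langle p\rangle\le C$ and
\begin{equation}\label{eq:bd}
|u-p|\le Cs[X,\bar Y]^\nu\ \text{ in }Q_1^+\cap\{t\le\tau\},\qquad|\cG[p]|\le C\eta^{\nu-2}\ \text{ in }W_Y,
\end{equation}
with the factor $\ell$ in the first bound if $\nu\in\cE$. Outside $Q^+_{1/2}(\bar Y)$ these bounds are trivial.

\emph{Step 3: the interior point.} For this $p$ we have $|Tp|^*\le C$ and $|Sp|^*\le C\eta^{-\chi}$. With $q$ as in Step 2, \eqref{eq:coef} gives $|\cG[p]/a^{nn}-q|^*\le C\eta^{\nu-2}$. By \eqref{eq:norm} and \eqref{eq:bd}, $|\cG[p]|^*\le C\eta^{\nu-2}$. The function $u-p$ solves $(\partial_t-L)(u-p)=-\cG[p]$. After rescaling $W_Y$, this equation is uniformly parabolic, with coefficients bounded in $C^{k+\alpha}$. Hence
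$$|u-p|^*_{\kappa;W_Y'}\le C\big(\|u-p\|_{L^\infty(W_Y)}+\eta^2|\cG[p]|^*\big)\le C\eta^\nu,$$
again with the factor $\ell(\eta)$ if $\nu\in\cE$. Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\subsection{Fully nonlinear equations}
Here we need an expansion of order above two before we can linearize. It requires no smoothness of $F$. By \eqref{eq:F1}, there is a unique $c_0$ such that
$$F(J_0,O)=0,\qquad J_0=(c_0\,e_n\otimes e_n,0,0),$$
and $|c_0|\le\Lambda/\lambda$. Let $\phi=B^{-1}1$. Thus $\phi=y^2/(4-2\sigma)$ if $\sigma\ne2$, and $\phi=\frac12y^2\log y$ if $\sigma=2$.

\begin{lemma}\label{lem:c2}
Let $\sigma>1$ and assume \eqref{eq:F1} and \eqref{eq:F2}. Let $0<\eps<\min\{\eps_0,\theta-1\}$ with $2+\eps\ne\sigma$. If $u\in C(\cQ1)$ is a viscosity solution of \eqref{eq:nl} with $\|u\|_1\le K$, there is $p_0=c_0\phi+c_1y^\sigma\in\cP_{2+\eps}$ with $|c_1|\le C$ and $|u-p_0|\le C|X|^{2+\eps}$. The constant depends only on $n,\lambda,\Lambda,\sigma,\theta,\eps_0,\eps$ and $K$.
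\end{lemma}

\begin{proof}
Put $\nu=2+\eps$, so that $\nu<1+\theta<1+\sigma$. Then $\nu\notin\cE$, and $\cK_\nu^I$ equals $\R y^\sigma$ if $\sigma<\nu$ and $\{0\}$ otherwise. Consider the family of all pairs $(u-c_0\phi,I)$ with the given constants. By Lemma~\ref{lem:holder}, $\|u-c_0\phi\|_r\le Cr^\theta$.

A blow-up sequence of order $\nu$ solves \eqref{eq:resc} with $P_j=c_0\phi+h_j$ and $\delta_j=E_j/r_j^2$, and $r_j^\eps/\delta_j\to0$. In $Q^+_{Rr_j}$ we have
$$\partial_tP_j=0,\qquad \DD P_j=c_0\,e_n\otimes e_n,\qquad |DP_j|+|P_j|\le C_Rr_j^{\theta-1}.$$
By \eqref{eq:F1} and \eqref{eq:F2}, $|\cG[P_j]|\le C_Rr_j^\eps=o(\delta_j)$ there, and
$$F_j((M,\xi,z),X)-\delta_j^{-1}F\big(J_0+\delta_j(M,0,0),O\big)\to0$$
locally uniformly. The subtracted operators are uniformly elliptic and vanish at $M=0$, so a subsequence of them converges to some $F_0$ as in Lemma~\ref{lem:liou2}. By Lemma~\ref{lem:holder} and stability, a further subsequence of $w_j$ converges to a solution of $w_t=F_0(\DD w)$. By Lemma~\ref{lem:liou2} and the growth bound, $w\in\cK^I_\nu$. Now apply Lemma~\ref{lem:blow}.
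\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nl}]
Take $\eps<\alpha$ and $p_0$ as in Lemma~\ref{lem:c2}. We check the hypotheses of Lemma~\ref{lem:raise} with $\iota=1$, $\mu_0=2+\eps$, $\nu=\kappa$, $\zeta=1$ and $A=D_M\Phi(J_0,\mathbf a(O))$.

We have $|Jp_0-J_0|\le Cy^{\theta-1}$, and hence $|\cG[p_0]|\le C|X|^\eps$. This gives (H1). Since $\eps$ is smaller than $\alpha$ and than every positive degree, $|\mathbf a-\mathbf a(O)|\le C|X|^\eps$. So (H2) follows from the smoothness of $\Phi$ if $|J-J_0|+|J'|\le1$, and from \eqref{eq:F1} otherwise. Finally, our choice of $\omega$ gives $\cR=\cP$. Thus $p_t$ and the entries of $Jp$ lie in $\cP$ for $p\in\cU$. By Lemma~\ref{lem:calc}(c),(d), $\cG[p]=p_t-\Phi(Jp,\mathbf a)$ has an expansion of order $k+\alpha$, which is (H3).
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Put $d=\mu+2-\chi=\mu+1+\sigma$. For small $\delta>0$ let
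$$u=y^\sigma+\delta y^d\sin\log y,\qquad a=I,\qquad b=-\frac{Bu}{u_y}\,e_n,\qquad c=0 .$$
Then $u_t=Lu$. For $0<y<2$ we have $u_y\ge\frac\sigma2y^{\sigma-1}$, and $Bu$ is $y^{\sigma-1+\mu}$ times a combination of $\sin\log y$ and $\cos\log y$. Hence $|\partial_y^ib^n|\le C_iy^{\mu-i}$ for all $i$. Lemma~\ref{lem:glue} with $p=0$ shows that $b^n\in C_s^{\mu'}(\cQ1)$ for every $0<\mu'\le\mu$.

Suppose that $u\in C_s^\nu(\cQ{1/2})$ with $\nu>d$. By Lemma~\ref{lem:local} and a dilation, $u$ has an expansion of order $\nu$ at $O$. On the $y$-axis, $y^d\sin\log y$ then differs from a finite sum of real powers of $y$ by $o(y^d)$. This forces $\sin\log y$ to converge as $y\to0$, a contradiction.

If $n\ge2$, the same argument applies to $u=x_1y^\sigma+\delta y^d\sin\log y$ with $b=0$ and $c=0$. Here $a$ is the identity except for the entries $a^{1n}=a^{n1}=-y^{1-\sigma}Bu/(2\sigma)$.

(ii) Write $\kappa=\sigma+m$ with $m\in\N_0$. Since $\kappa$ is not an integer, $\sigma$ is not resonant. Let $h$ be one of the functions $h^I_{\beta l}$ of degree $\kappa$, and put
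$$\varphi=\log(|x'|^2+y^2-t),\qquad u=h\varphi,\qquad f=H_Iu=h\,H_I\varphi-2Dh\cdot D\varphi .$$
The function $\varphi_y/y$ is smooth away from $O$. So $f=y^\sigma\psi$, where $\psi$ is smooth on $\cQ\infty\setminus\{O\}$ and homogeneous of degree $m-2$.

Let $Y=(z',\eta,\tau)\in\cQ1$. Let $T$ consist of the terms of parabolic degree less than $m-2$ in the Taylor series of $\psi$ at $\bar Y$, with $T=0$ if $\bar Y=O$. Its coefficients are bounded. If $\partial$ is a derivative of parabolic order $i\ge0$, then for $t\le\tau$
$$|\partial(\psi-T)|\le\begin{cases}Cs[X,\bar Y]^{m-2-i}&(i<m-2),\\ C|X|^{m-2-i}\le Cy^{m-2-i}&(i\ge m-2).\end{cases}$$
The second bound follows from homogeneity. The first follows from Taylor's theorem if $s[X,\bar Y]\le|\bar Y|/2$, and by estimating each term separately otherwise. Consequently
$$|f-y^\sigma T|\le Cs[X,\bar Y]^{k+\alpha},\qquad|f-y^\sigma T|^*_{k+\alpha;W_Y'}\le C\eta^{k+\alpha}.$$
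By Lemma~\ref{lem:glue}, $f\in C_s^{k+\alpha}(\cQ1)$.

Finally, $u(rX)=r^\kappa h(X)\big(2\log r+\varphi(X)\big)$, whereas $p(rX)$ is a finite sum of real powers of $r$ for every $p\in\cP$. At a point with $h(X)\ne0$, the difference cannot be $o(r^\kappa|\log r|)$.
\end{proof}

\begin{thebibliography}{JTXZ26}

\bibitem[ABV19]{ABV} K. Adimurthi, A. Banerjee and R. B. Verma, \emph{Twice differentiability of solutions to fully nonlinear parabolic equations near the boundary}, arXiv:1909.09627.

\bibitem[AFV25]{AFV} A. Audrito, G. Fioravanti and S. Vita, \emph{Higher order Schauder estimates for degenerate or singular parabolic equations}, Rev. Mat. Iberoam. 41 (2025), 1513--1554.

\bibitem[CC95]{CC95} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem[CIL92]{CIL92} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

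\bibitem[CS07]{CS07} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).

\bibitem[DJ25]{DJ} H. Dong and S. Jeon, \emph{Degenerate or singular parabolic systems with partially DMO coefficients: the Dirichlet problem}, arXiv:2507.22663.

\bibitem[DS09]{DS09} P. Daskalopoulos and O. Savin, \emph{On Monge--Amp\`ere equations with homogeneous right-hand sides}, Comm. Pure Appl. Math. 62 (2009).

\bibitem[JTXZ26]{JTXZ} T. Jin, X. Tu, J. Xiong and Z. Zheng, \emph{Schauder estimates for the linearized very fast diffusion equations in bounded domains}, arXiv:2608.28983.

\bibitem[KLY23a]{KLY} T. Kim, K.-A. Lee and H. Yun, \emph{Generalized Schauder theory and its application to degenerate/singular parabolic equations}, arXiv:2304.08734.

\bibitem[KLY23b]{KLY23} T. Kim, K.-A. Lee and H. Yun, \emph{Higher regularity up to boundary for degenerate parabolic equations}, J. Differential Equations 348 (2023).

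\bibitem[Lie96]{Lie96} G. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[LS17]{LS17} N. Q. Le and O. Savin, \emph{Schauder estimates for degenerate Monge--Amp\`ere equations and smoothness of the eigenfunctions}, Invent. Math. 207 (2017).

\bibitem[LY23]{LY} K.-A. Lee and H. Yun, \emph{Boundary regularity for viscosity solutions of fully nonlinear degenerate/singular parabolic equations}, arXiv:2305.14615.

\bibitem[LZ19]{LZ} Y. Lian and K. Zhang, \emph{Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations}, arXiv:1901.06060.

\bibitem[Maz91]{Maz91} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991).

\bibitem[RS16]{RS16} X. Ros-Oton and J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. 165 (2016).

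\bibitem[Sav07]{Sav07} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007).

\bibitem[Sim97]{Sim97} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem[SS14]{SS14} L. Silvestre and B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014).

\bibitem[Wan92]{Wan92} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations I, II}, Comm. Pure Appl. Math. 45 (1992).

\end{thebibliography}

\end{document}
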